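\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\trip}{|\!|\!|}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The structure formula without Wiener's theorem]{The structure formula for wave operators without Wiener's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Beceanu--Schlag structure formula for the wave operators of $-\Delta+V$ in $\R^3$, under the original hypotheses. In place of an inversion theorem in a Banach algebra, we show that the remainder in a Born expansion of fixed length has more than $\frac32$ derivatives in $L^2$ with respect to the frequency. This also yields bounds of fixed polynomial degree on the structure function, and its Lipschitz dependence on~$V$.
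\end{abstract}

\maketitle

\section{Introduction}

Let $H_0=-\Delta$ and $H=H_0+V$ in $\R^3$, and let $L^2_\beta$ be the space with norm $\|F\|_{(\beta)}=\|\la x\ra^\beta F\|_2$. We consider potentials in
\[
B^{1+}=\bigcup_{\beta>1}L^2_\beta .
\]
In \cite{BS} this class is defined by means of dyadic spaces $B^\beta$. The two definitions agree, since $B^\beta\subset L^2_\beta\subset B^{\beta'}$ for $\beta'<\beta$. For real $V\in B^{1+}$ the wave operators
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist as strong limits in $L^2$. As in \cite{BS}, zero energy is called \emph{regular} (neither an eigenvalue nor a resonance) if $\psi=-(-\Delta)^{-1}V\psi$ has no nonzero solution $\psi\in L^\infty$.

Yajima \cite{Ya} proved that in the regular case $W_\pm$ are bounded on all $L^p$. His estimates of the individual Born terms need only $V\in B^{1+}$, but his estimate of the remainder needs decay faster than $\la x\ra^{-5}$. Beceanu \cite{Be} introduced the description of $W_\pm$ as superpositions of reflections and translations, together with a Wiener algebra approach to it. Beceanu and Schlag \cite{BS} corrected that work and proved Theorem~\ref{thm:main} below. See \cite{Sc} for a survey, \cite{BS2} for small potentials in a scaling invariant class, and \cite{CMY} for a recent account of the $L^p$ theory. Our purpose is to give a simpler proof of their theorem.

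For $\omega\in\Sph$ let $S_\omega x=x-2(x\cdot\omega)\omega$, and let $\mu_\omega$ be the sum of Lebesgue measure on $\R^3$ and arc length on the line $\R\omega$. For a family of complex measures of the form
\begin{equation}\label{eq:form}
g(x,dy,\omega)=q(x\cdot\omega,y,\omega)\,\mu_\omega(dy)
\end{equation}
we set
\[
\trip g\trip=\int_{\Sph}\int_{\R^3}\Big(\sup_{\tau\in\R}|q(\tau,y,\omega)|+\operatorname{Var}_{\tau}q(\tau,y,\omega)\Big)\,\mu_\omega(dy)\,d\omega .
\]
This dominates both norms that appear in \cite{BS}, namely that of $g$ in $L^1_\omega\cM_yL^\infty_x$ and that of $\partial_{x_\omega}g$ in $L^1_\omega\cM_y\cM_{x_\omega}$, where $x_\omega=x\cdot\omega$.

\begin{theorem}[Beceanu--Schlag]\label{thm:main}
Let $V\in B^{1+}$ be real, and let zero energy be regular. Then there is $g$ of the form \eqref{eq:form} with $\trip g\trip<\infty$ such that, for all $f\in L^2$,
\begin{equation}\label{eq:main}
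W_+f(x)=f(x)+\int_{\Sph}\int_{\R^3}g(x,dy,\omega)\,f(S_\omega x-y)\,d\omega .
\end{equation}
The same holds for $W_-$ with $\bar g$ in place of $g$. The operators $W_\pm$ and $W_\pm^*$ are bounded on $L^p$ for $1\le p\le\infty$.

Suppose that $X$ is a Banach space of measurable functions on $\R^3$, that the Schwartz functions are dense in $X$, and that translations and reflections preserve its norm. If multiplication by the indicator of any half-space has norm at most $A$ on $X$, then $\|W_\pm f\|_X\le A\,C(V)\|f\|_X$ for all $f\in X$.
\end{theorem}

The proof is quantitative. For $\Im\lambda\le0$ let $R(\lambda)$ be convolution with $e^{-i\lambda|x|}/(4\pi|x|)$, so that $R(\lambda)=(H_0-\lambda^2)^{-1}$ when $\Im\lambda<0$. Put
\[
M=M(V)=\sup_{\lambda\in\R}\big\|(I+R(\lambda)V)^{-1}\big\|_{\infty\to\infty}.
\]

\begin{theorem}\label{thm:quant}
Let $V$ be as in Theorem~\ref{thm:main}, with $V\in L^2_{2\sigma}$ and $\frac12<\sigma\le1$. Set $K=1+\|V\|_{(2\sigma)}$. Then $1\le M<\infty$, and the function $g$ constructed below satisfies
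\begin{equation}\label{eq:quant}
\trip g\trip\le C_\sigma M^4K^{23}\|V\|_{(2\sigma)} .
\end{equation}
If $\tilde V$ is real and $\|V-\tilde V\|_{(2\sigma)}<1/M$, then zero energy is regular for $\tilde V$, and its structure function $\tilde g$ satisfies
\begin{equation}\label{eq:stab}
\trip g-\tilde g\trip\le C_\sigma M^5K^{24}\|V-\tilde V\|_{(2\sigma)} .
\end{equation}
\end{theorem}

For comparison, with $\sigma=\frac12+\gamma$, the bound in \cite[Theorem~1.2]{BS} has degree $38+105/\gamma$ in the norm of $V$ and degree $4+3/\gamma$ in a quantity $M_0\ge M$. The stability estimate there also contains the $L^\infty$ norm of $(V-\tilde V)/(|V|+|\tilde V|)$, which is absent from \eqref{eq:stab}.

To describe the argument, write the distorted plane waves as $e^{ix\cdot\eta}m(x,\eta)$. The structure formula follows from Yajima's formula for the first Born term once we know that $V(m-1)$, as a function of $\eta$, is the Fourier transform of an integrable $L^2_\sigma$-valued function. This reduction is taken from \cite{BS}. There the integrability is obtained by constructing a Banach algebra of three-variable kernels adapted to $V$, proving a Wiener theorem for it, and verifying the hypotheses of that theorem.

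We return instead to Yajima's scheme of finitely many Born terms and a remainder. We show that the remainder lies in $H^s_\eta$ for some $s>\frac32$, so that its Fourier transform is integrable by Cauchy--Schwarz. Two observations make this possible with no extra decay of $V$. First, if $\lambda=|\eta|$ is treated as an independent variable, then the kernel of the remainder has $1+\sigma$ derivatives in $(\lambda,\eta)\in\R^4$, because the resolvent identity places one full derivative on a free resolvent (Lemma~\ref{lem:diff}). Second, restriction to the cone $\lambda=|\eta|$ costs only a weight which $V$ can absorb (Lemma~\ref{lem:cone}). The form of the resolvent identity we use is familiar from dispersive estimates \cite{GS,BG}. Sections~\ref{sec:spec}--\ref{sec:born} adapt known arguments and are included to make the proof complete.

Apart from textbook analysis we use one external result, on which \cite{BS} also relies. It is the theorem of Ionescu and Jerison \cite{IJ}, in the following form: \emph{if $V\in L^{3/2}(\R^3)$ is real, $E>0$, and $\psi\in H^2(\R^3)$ solves $-\Delta\psi+V\psi=E\psi$, then $\psi=0$.}

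\section{Function spaces and restriction estimates}

Fix $\frac12<\sigma\le1$ and $V\in L^2_{2\sigma}$. Unless stated otherwise, $V$ may be complex, and implicit constants depend only on $\sigma$. We write
\[
\cH=L^2_\sigma,\quad w(x)=\la x\ra^\sigma,\quad \|V\|=\|V\|_{(2\sigma)},\quad K=1+\|V\|,\quad e_\eta(x)=e^{ix\cdot\eta},
\]
and $\hat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx$. Hardy's inequality in $\R^3$ reads $\||\xi|^{-1}u\|_2\le2\|\nabla u\|_2$. Interpolation always refers to the Stein--Weiss theorem \cite[Theorem~5.4.1]{BL}: a linear map of norm at most $C$ from $L^2(u_j\,dx)$ to $L^2(v_j\,dy)$ for $j=0,1$ obeys the same bound with the weights $u_0^{1-\theta}u_1^\theta$ and $v_0^{1-\theta}v_1^\theta$, $0<\theta<1$.

For $0\le\theta\le1$ we have
\begin{equation}\label{eq:weight}
\sup_x\int|x-a|^{2\theta-2}\la a\ra^{-2\theta-2\sigma}\,da\les1,
\end{equation}
since by rearrangement the integral is largest at $x=0$. Cauchy--Schwarz gives
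\begin{equation}\label{eq:kato}
\sup_x\int|x-a|^{\theta-1}|F(a)|\,da\les\|F\|_{(\sigma+\theta)} .
\end{equation}
Plancherel's theorem and Hardy's inequality give
\begin{equation}\label{eq:energy}
\iint\frac{|F_1(x)||F_2(a)|}{|x-a|}\,dx\,da\les\|F_1\|_{(1)}\|F_2\|_{(1)} .
\end{equation}

Let $\cA$ be the Banach space of Fourier transforms $\hat k(\eta)=\int e^{-iy\cdot\eta}k(y)\,dy$ of functions $k\in L^1(\R^3;\cH)$, with $\|\hat k\|_\cA=\|k\|_{L^1}$. Since $\cH$ is a Hilbert space, Plancherel and Cauchy--Schwarz yield Bernstein's inequality
\begin{equation}\label{eq:bern}
\|U\|_\cA\le C_s\|U\|_{H^s(\R^3;\cH)},\qquad s>\tfrac32 .
\end{equation}

For a Schwartz function $F$, and $r,t\in\R$, $\omega\in\Sph$, define
\[
\phi_F(r,\omega)=\one_{[r>0]}\,r\hat F(r\omega),\qquad
L_F(t,\omega)=\frac{-i}{(2\pi)^3}\int_\R e^{itr}\phi_F(r,\omega)\,dr .
\]
Up to normalization, $L_F$ is Yajima's function. The next lemma is a variant of \cite[Proposition~6.1]{BS}, combined with the classical trace theorem. It defines $\phi_F$ and $L_F$ for all $F\in\cH$ by continuity.

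\begin{lemma}\label{lem:L}
One has $\|\phi_F\|_{L^2_\omega H^1_r}\les\|F\|_{(1)}$ and
\begin{gather}
\|L_F\|_{L^1_{t,\omega}}\les\|\la t\ra^\sigma L_F\|_{L^2_{t,\omega}}\les\|F\|_{\cH},\label{eq:L}\\
\sup_{r>0}\ r^2\int_{\Sph}|\hat F(r\omega)|^2\,d\omega\les\|F\|_\cH^2 .\label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
In polar coordinates $\|\phi_F\|_2=\|\hat F\|_2$. Since $\phi_F$ is continuous at $r=0$,
\[
\|\partial_r\phi_F\|_2\le\||\xi|^{-1}\hat F\|_2+\|\nabla\hat F\|_2\les\|F\|_{(1)} .
\]
Thus $\|\la t\ra^\alpha L_F\|_2\les\|F\|_{(\alpha)}$ for $\alpha=0,1$, and by interpolation for $\alpha=\sigma$. The remaining claims follow from
\[
\sup_r|\phi_F(r,\omega)|\les\|L_F(\cdot,\omega)\|_{L^1_t}\les\|\la t\ra^\sigma L_F(\cdot,\omega)\|_{L^2_t}.\qedhere
\]
\end{proof}

We now pass from spheres to the cone. For a function $\Phi$ of $p=(t,z)\in\R\times\R^3$, let $\cC\Phi(\eta)=\hat\Phi(|\eta|,\eta)$.

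\begin{lemma}\label{lem:cone}
Uniformly in $0\le s\le2$ and $x\in\R^3$,
\[
\|\cC\Phi\|_{H^s(\R^3)}\les\|w(x-z)\la p\ra^s\Phi\|_{L^2(\R^4)} .
\]
If $s>\frac32$ and the right-hand side is finite, then $\Phi\in L^1(\R^4)$.
\end{lemma}

\begin{proof}
Let $\Phi\in C_c^\infty$. For $s=0$, apply \eqref{eq:trace} on the sphere of radius $r$ to the function $a\mapsto\int e^{-irt}\Phi(t,x+a)\,dt$. Then integrate in $r$ and use Plancherel's theorem in $t$. The case $s=1$ follows from the case $s=0$ and the identity
\[
i\,\partial_j\,\cC\Phi=\cC(z_j\Phi)+\frac{\eta_j}{|\eta|}\,\cC(t\Phi).
\]
Multiplication by $\eta_j/|\eta|$ is bounded on $H^1(\R^3)$ by Hardy's inequality, so the same identity gives $s=2$ from $s=1$. Now interpolate. For $s>\frac32$ the function $w(x-z)^{-1}\la p\ra^{-s}$ belongs to $L^2(\R^4)$, because $2\sigma+2s-1>3$. This proves the last claim, and shows that the extension of $\cC$ by density is then given by the original formula.
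\end{proof}

\section{Spectral theory on $L^\infty$}\label{sec:spec}

For $\zeta=(\lambda,\eta)\in\R\times\R^3$ let $G=G_\zeta=e_{-\eta}R(\lambda)e_\eta$. This is convolution with
\begin{equation}\label{eq:G}
G_\zeta(z)=\frac{e^{-i\zeta\cdot(|z|,z)}}{4\pi|z|},
\end{equation}
and it maps $\cH$ to $L^\infty$ by \eqref{eq:kato}. On $L^\infty$ we define
\[
T=T_\zeta=-G_\zeta V,\qquad P=P_\zeta=(I-T_\zeta)^{-1},\qquad \kappa(\lambda)=\|T_\zeta^5\|_{\infty\to\infty},
\]
the second whenever the inverse exists. Changing $\eta$ conjugates $T$ by an isometry. Hence $\kappa$ does not depend on $\eta$, and $\sup_\zeta\|P_\zeta\|_{\infty\to\infty}=M$. From \eqref{eq:kato} with $\theta=0$ and $\theta=\sigma$ we obtain
\begin{equation}\label{eq:T}
\|Tf\|_\infty\les\|V\|\,\|f/w\|_\infty,\qquad
\|T_{\zeta+h}-T_\zeta\|_{\infty\to\infty}\les|h|^\sigma\|V\| .
\end{equation}
For the same reason $R(\lambda)V$ is uniformly H\"older continuous on all of $\Im\lambda\le0$.

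By \eqref{eq:weight}, $VG$ is a Hilbert--Schmidt operator on $\cH$, so $T^2=G(VG)V$ is compact on $L^\infty$. Consequently the Fredholm alternative holds for $I-T$. Also $1$ belongs to the spectrum of $I-T$, whence $M\ge1$.

The following lemma is all that we need about high energies. The use of ellipsoids in this context goes back to Zemach and Klein \cite{ZK}.

\begin{lemma}\label{lem:kappa}
One has $\|\kappa\|_{L^2(\R)}\les\|V\|^5$, and $\kappa(\lambda)\to0$ as $|\lambda|\to\infty$.
\end{lemma}

\begin{proof}
Take $\eta=0$. Then $T^2f(x)=\int E_\lambda(x,a)V(a)f(a)\,da$, where
\[
E_\lambda(x,a)=\frac1{16\pi^2}\int e^{-i\lambda(|x-b|+|b-a|)}V(b)\,\nu(db),\qquad \nu(db)=\frac{db}{|x-b||b-a|}.
\]
By Cauchy--Schwarz and scaling,
\begin{equation}\label{eq:E}
\int\frac{|V(b)|\,db}{|x-b||b-a|}\les\|V\|\,|x-a|^{-1/2}.
\end{equation}
Let $d=|x-a|>0$. Use as coordinates $t=|x-b|+|b-a|\ge d$, $\tau=|x-b|-|b-a|\in[-d,d]$, and the angle $\varphi$ about the axis through $x$ and $a$. Then $\nu=(2d)^{-1}dt\,d\tau\,d\varphi$. So $8\pi E_\lambda(x,a)$ is the Fourier transform in $t$ of the mean of $V$ over $(\tau,\varphi)$. Plancherel and Cauchy--Schwarz give
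\begin{equation}\label{eq:EL2}
\int_\R|E_\lambda(x,a)|^2\,d\lambda\les\int\frac{|V(b)|^2\,db}{|x-b||b-a|}.
\end{equation}

Let $\cK=L^2(|V|\,dx)$, and factor $T^5$ as
\[
L^\infty\xrightarrow{\ T\ }\cK\xrightarrow{\ T^2\ }\cK\xrightarrow{\ T^2\ }L^\infty .
\]
The first map has norm $\les\|V\|^{3/2}$, since $\|Tf\|_\cK^2\le\|Tf\|_\infty\|VTf\|_1$ and \eqref{eq:energy} applies. The last has norm $\les\|V\|^{3/2}$ by Cauchy--Schwarz, \eqref{eq:E} and \eqref{eq:kato}. We bound the middle one by its Hilbert--Schmidt norm. By \eqref{eq:EL2},
\[
\int_\R\|T^2\|_{\cK\to\cK}^2\,d\lambda\les\int|V(b)|^2\Big(\int\frac{|V(x)|}{|x-b|}\,dx\Big)^2db\les\|V\|^4 .
\]
This proves the first claim. The second follows because $\kappa$ is uniformly continuous by \eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:M}
If $V$ is real and zero energy is regular, then $M<\infty$.
\end{lemma}

\begin{proof}
For large $|\lambda|$ we have $P=(I+T+\dots+T^4)(I-T^5)^{-1}$, which is uniformly bounded by Lemma~\ref{lem:kappa}. By continuity and the Fredholm alternative, it remains to show that $\psi=-R(\lambda)V\psi$, with $\psi\in L^\infty$ and $\lambda\in\R$, forces $\psi=0$. For $\lambda=0$ this is the hypothesis, and by complex conjugation we may assume $\lambda>0$.

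We follow Agmon's argument \cite{Ag}. Let $F=V\psi\in L^2_1$. The identity
\[
\Im\int\bar F\,R(\lambda)F\,dx=-\frac{\lambda}{16\pi^2}\int_{\Sph}|\hat F(\lambda\omega)|^2\,d\omega
\]
extends from Schwartz functions to $L^2_1$ by \eqref{eq:energy} and \eqref{eq:trace}. Its left-hand side is $-\Im\int V|\psi|^2=0$, so $\phi_F(\lambda,\cdot)=0$. The one-dimensional Hardy inequality and Lemma~\ref{lem:L} give
\[
\int\frac{|\hat F(\xi)|^2}{(|\xi|-\lambda)^2}\,d\xi=\iint\frac{|\phi_F(r,\omega)|^2}{(r-\lambda)^2}\,dr\,d\omega\le4\|\partial_r\phi_F\|_2^2<\infty .
\]
Hence $R(\lambda-i\eps)F$ stays bounded in $L^2$ as $\eps\downarrow0$. It converges pointwise to $-\psi$, so $\psi\in L^2$. Since $-\Delta\psi=\lambda^2\psi-F$, we have $\psi\in H^2$. Finally $V\in L^{3/2}$ by H\"older's inequality, and the theorem of Ionescu and Jerison gives $\psi=0$.
\end{proof}

\section{The stationary formula for the wave operators}

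From now on we assume $M<\infty$, and we set
\[
m(\cdot,\eta)=P_{(|\eta|,\eta)}1=e_{-\eta}\big(I+R(|\eta|)V\big)^{-1}e_\eta .
\]

\begin{lemma}\label{lem:stat}
If $V$ is real, then $W_+$ exists, and for Schwartz functions $f$
\begin{equation}\label{eq:stat}
W_+f(x)=(2\pi)^{-3}\int e^{ix\cdot\eta}m(x,\eta)\hat f(\eta)\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
As $V\in L^2$, the operator $H$ is self-adjoint on $H^2$, and $\|Ve^{-itH_0}f\|_2=O(\la t\ra^{-3/2})$. Cook's method shows that $W_+$ exists and that
\[
W_+f=f+\lim_{\eps\downarrow0}\ i\int_0^\infty e^{-\eps t}e^{itH}Ve^{-itH_0}f\,dt\quad\text{in }L^2.
\]
Insert the Fourier representation of $e^{-itH_0}f$ and integrate in $t$. This gives
\[
W_+f=\lim_{\eps\downarrow0}\ (2\pi)^{-3}\int\psi_\eta^\eps\,\hat f(\eta)\,d\eta,\qquad
\psi^\eps_\eta=e_\eta-(H-|\eta|^2+i\eps)^{-1}(Ve_\eta).
\]
Let $\lambda_\eps^2=|\eta|^2-i\eps$ with $\Im\lambda_\eps<0$, so that $|\lambda_\eps-|\eta||\le\sqrt\eps$. We have $\psi_\eta^\eps\in L^\infty$ because $H^2\subset L^\infty$, and $(I+R(\lambda_\eps)V)\psi^\eps_\eta=e_\eta$ by the resolvent identity. Since $R(\lambda)V$ is uniformly continuous and $M<\infty$, it follows that $\psi_\eta^\eps\to e_\eta m(\cdot,\eta)$ in $L^\infty$, uniformly in $\eta$.
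\end{proof}

\section{The terms of the Born series}\label{sec:born}

In this section $G$ and $T$ are evaluated at $\zeta=(|\eta|,\eta)$. We begin with Yajima's formula \cite{Ya}.

\begin{lemma}\label{lem:yajima}
For $F\in\cH$ and $x,\eta\in\R^3$,
\begin{equation}\label{eq:yajima}
GF(x)=\int_{\Sph}\int_0^\infty L_F(t+x\cdot\omega,\omega)\,e^{2it\omega\cdot\eta}\,dt\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $\eta$. Both sides are continuous in $F\in\cH$, by \eqref{eq:kato} and \eqref{eq:L}. Since $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1$, hence in $H^\sigma$, we may assume that $\hat F$ belongs to it. Then $(2\pi)^3GF(x)$ is the limit as $\eps\downarrow0$ of
\begin{align*}
\int\frac{e^{ix\cdot\xi}\hat F(\xi)\,d\xi}{|\xi+\eta|^2-|\eta|^2+i\eps}
&=\int_{\Sph}\int_0^\infty\frac{e^{irx\cdot\omega}\phi_F(r,\omega)}{r+2\omega\cdot\eta+i\eps/r}\,dr\,d\omega\\
&=-i\int_{\Sph}\int_0^\infty\! e^{2it\omega\cdot\eta}\int_0^\infty\! e^{ir(t+x\cdot\omega)}e^{-\eps t/r}\phi_F(r,\omega)\,dr\,dt\,d\omega .
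\end{align*}
Two integrations by parts show that the inner integral is $O(\la t\ra^{-2})$, uniformly in $\eps$ and $\omega$. Dominated convergence gives \eqref{eq:yajima}.
\end{proof}

\begin{lemma}\label{lem:born}
For $n\ge1$, the function $\eta\mapsto VT^n1$ belongs to $\cA$, with norm at most $C^n\|V\|^{n+1}$.
\end{lemma}

\begin{proof}
Let $F\in\cH$, and regard $(t,\omega)$ in \eqref{eq:yajima} as polar coordinates of $y=-2t\omega$. Using Cauchy--Schwarz, the inequality $\la t\ra^\sigma\les w(x)\la t+x\cdot\omega\ra^\sigma$, and \eqref{eq:L}, we find
\begin{align*}
\|VGF\|_\cA&=\int_{\Sph}\int_0^\infty\|w(x)V(x)L_F(t+x\cdot\omega,\omega)\|_{L^2_x}\,dt\,d\omega\\
&\les\|\la t\ra^\sigma w(x)V(x)L_F(t+x\cdot\omega,\omega)\|_{L^2_{x,t,\omega}}\les\|V\|\,\|F\|_\cH .
\end{align*}
If $U=\hat k\in\cA$, then $VGU(\eta)=\int e^{-iy\cdot\eta}\,VGk(y)\,dy$. Multiplication by $e^{-iy\cdot\eta}$ is an isometry of $\cA$, so $\|VGU\|_\cA\les\|V\|\|U\|_\cA$. The lemma follows by induction, since $VT^n1=(-VG)^nV$.
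\end{proof}

\section{Estimating the remainder}\label{sec:rem}

We now let $\zeta=(\lambda,\eta)$ range over all of $\R^4$. The operator $T_*=-VG$ is bounded on $L^1$, and its transpose is $T_{(\lambda,-\eta)}$. Therefore $P_*=(I-T_*)^{-1}$ exists on $L^1$. Let
\[
\Gamma_n=T^nG=GT_*^n=(-1)^n\,GVG\cdots VG .
\]
The integral which defines the kernel of $\Gamma_3$ converges absolutely. By \eqref{eq:E} and \eqref{eq:kato} it is bounded by
\[
C\|V\|^2\int|x-b|^{-1/2}|V(b)||b-a|^{-1/2}\,db\les\|V\|^3 .
\]
Thus $\Gamma_n$ maps $L^1$ to $L^\infty$ for $n\ge3$. Since $T\Gamma_n=\Gamma_nT_*$, we may define
\[
\rho=\rho_\zeta=P\,\Gamma_{19}=\Gamma_{19}P_*:\ L^1\to L^\infty .
\]
This is the remainder in the Born series for the resolvent of $H$, conjugated by $e_\eta$. The order $19$ is chosen so that a factor $T^5$ survives two differences.

We identify operators from $L^1$ to $L^\infty$ with their bounded kernels. Given $h=(h_0,\vec h)\in\R\times\R^3$ and a function $Z$ of $\zeta$, write $Z'(\zeta)=Z(\zeta+h)$ and $DZ=Z'-Z$. Put $\kappa_h(\lambda)=\kappa(\lambda)+\kappa(\lambda+h_0)+\kappa(\lambda+2h_0)$.

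\begin{lemma}\label{lem:diff}
The map $\zeta\mapsto\rho_\zeta$ is norm continuous. For all $\zeta,h$ and almost all $(x,a)$,
\begin{align}
|\rho_\zeta(x,a)|&\les MK^{14}\kappa(\lambda),\label{eq:rho0}\\
|D^2\rho_\zeta(x,a)|&\les M^4K^{17}\kappa_h(\lambda)\,|h|^{1+\sigma}\,w(x)w(a).\label{eq:rho2}
\end{align}
\end{lemma}

\begin{proof}
The factorization $\rho=PT^{11}T^5\Gamma_3$ gives \eqref{eq:rho0}. Next, the two expressions for $\rho$ yield the resolvent identity
\[
(I-T')(D\rho)(I-T_*)=\Gamma_{19}'(I-T_*)-(I-T')\Gamma_{19}=D\Gamma_{19}-T'(D\Gamma_{18})T_* .
\]
By telescoping, $D\Gamma_n=\sum_{j+l=n}(T')^j(DG)T_*^l$. Hence $D\rho$ is a sum, with signs, of a fixed number of terms
\begin{equation}\label{eq:terms}
X_j(DG)Y_l,\qquad X_j=(PT^j)',\quad Y_l=T_*^lP_*,\quad j+l\in\{19,20\}.
\end{equation}

Consider first the middle factor. By \eqref{eq:G}, $D$ multiplies $G_\zeta(z)$ by $e^{-ih\cdot(|z|,z)}-1$, which is $O(\min(1,|h||z|))$. Therefore
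\begin{equation}\label{eq:DG}
|DG(x-a)|\les|h|,\qquad|D^2G(x-a)|\les|h|^{1+\sigma}|x-a|^\sigma\les|h|^{1+\sigma}w(x)w(a).
\end{equation}
In particular $\|D\rho\|_{1\to\infty}=O(|h|)$, so $\rho$ is continuous.

For the outer factors, we claim that
\begin{equation}\label{eq:X}
\|X_j\|_{\infty\to\infty}\le b_j,\qquad
\|DX_j\|_{\infty\to\infty}\le b_j|h|^\sigma,\qquad
\|(X_jf)/w\|_\infty\le b_j\|f/w\|_\infty
\end{equation}
for all $f\in L^\infty$, where
\[
b_j\les M^2K^{j+1}\quad(0\le j\le20),\qquad b_j\les M^2K^{j-4}\kappa_h(\lambda)\quad(10\le j\le20).
\]
The first bound on $b_j$ follows from \eqref{eq:T}, the product rule, and $DP=P'(DT)P$; for the weighted estimate with $j=0$, write $P=I+PT$. For the second bound, write $PT^j=(PT^{j-10})\,T^5\,T^5$. In each term of the product rule one of the two factors $T^5$ is not differenced, and we estimate it by $\kappa_h$. For the other two inequalities in \eqref{eq:X}, estimate the left factor $T^5$ by $\kappa_h$. This proves the claim. The transposes of $Y_l$ and $Y_l'$ satisfy \eqref{eq:X} with the same bounds on $b_l$, since the transpose of $Y_l$ is $PT^l$ evaluated at $(\lambda,-\eta)$.

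Now apply $D$ to \eqref{eq:terms}:
\[
D\big(X_j(DG)Y_l\big)=(DX_j)(DG)'Y_l'+X_j(D^2G)Y_l'+X_j(DG)(DY_l).
\]
By \eqref{eq:DG} and \eqref{eq:X}, the first and third terms have norm $\les b_jb_l|h|^{1+\sigma}$ from $L^1$ to $L^\infty$. For the second term, duality gives $\|wY_l'F\|_1\le b_l\|wF\|_1$, and so
\[
\big\|w^{-1}X_j(D^2G)Y_l'F\big\|_\infty\les b_jb_l|h|^{1+\sigma}\|wF\|_1 .
\]
All three kernels are therefore $\les b_jb_l|h|^{1+\sigma}w(x)w(a)$. Since $\max(j,l)\ge10$ and $j+l\le20$, we have $b_jb_l\les M^4K^{17}\kappa_h(\lambda)$.
\end{proof}

We can now prove the estimate which replaces the Wiener theorem.

\begin{prop}\label{prop:key}
Let $V\in L^2_{2\sigma}$, real or complex, satisfy $M<\infty$. Then $V(m-1)=\hat k$ for some $k\in L^1(\R^3;\cH)$, and
\[
\|k\|_{L^1}\les M^4K^{22}\|V\|^2 .
\]
\end{prop}

\begin{proof}
At $\zeta=(|\eta|,\eta)$ we have
\[
m-1=\sum_{n=1}^{19}T^n1+u,\qquad u=PT^{20}1 .
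\]
Lemma~\ref{lem:born} takes care of the sum. Let $s$ be the midpoint of $(\frac32,1+\sigma)$, and let $\Lambda=M^4K^{22}$. Since $Vu$ is a continuous $\cH$-valued function of $\eta$, by \eqref{eq:bern} it suffices to show that
\begin{equation}\label{eq:goal}
\|Vu\|_{H^s(\R^3;\cH)}\les\Lambda\|V\|^2 .
\end{equation}

By norm continuity, $\rho_{(\lambda,0)}(x,a)$ can be chosen jointly measurable in $(\lambda,x,a)$. By \eqref{eq:rho0} and Lemma~\ref{lem:kappa}, for almost all $(x,a)$ it is the Fourier transform in $t$ of a function $\varrho(t,x,a)$ with $\|\varrho\|_{L^2_t}\les\Lambda$. Since $\rho_{(\lambda,\eta)}=e_{-\eta}\rho_{(\lambda,0)}e_\eta$,
\begin{equation}\label{eq:varrho}
\rho_\zeta(x,a)=\int_\R e^{-i\zeta\cdot p}\varrho(t,x,a)\,dt,\qquad p=(t,x-a),
\end{equation}
in the sense of $L^2_\lambda$. Thus \eqref{eq:rho2}, Lemma~\ref{lem:kappa} and Plancherel's theorem give
\[
\int_\R|e^{-ih\cdot p}-1|^4\,|\varrho(t,x,a)|^2\,dt\les\Lambda^2|h|^{2+2\sigma}w(x)^2w(a)^2
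\]
for almost all $(h,x,a)$. Multiply by $|h|^{-4-2s}$ and integrate over the unit ball of $\R^4$. On the right the integral converges because $s<1+\sigma$. On the left, scaling shows that $\int_{|h|\le1}|e^{-ih\cdot p}-1|^4|h|^{-4-2s}\,dh\gtrsim|p|^{2s}$ for $|p|\ge1$. Together with $\|\varrho\|_{L^2_t}\les\Lambda$, this gives
\begin{equation}\label{eq:decay}
\|\la p\ra^s\varrho(t,x,a)\|_{L^2_t}\les\Lambda\,w(x)w(a)
\end{equation}
for almost all $(x,a)$.

Set $\Phi_x(t,z)=\varrho(t,x,x-z)V(x-z)$. By \eqref{eq:decay}, for almost all $x$,
\[
\|w(x-z)\la p\ra^s\Phi_x\|_{L^2(\R^4)}\les\Lambda\,w(x)\|w^2V\|_2=\Lambda\,w(x)\|V\| .
\]
In particular $\Phi_x\in L^1(\R^4)$. Let $\chi_n$ be the indicator of the ball $\{|a|\le n\}$. Then $V\chi_n\in L^1$, and $-\rho(V\chi_n)=PT^{20}\chi_n\to PT^{20}1$ in $L^\infty$ by \eqref{eq:T}. By \eqref{eq:varrho} and dominated convergence it follows that
\[
u(x,\eta)=-\widehat{\Phi_x}(|\eta|,\eta)=-\cC\Phi_x(\eta)
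\]
almost everywhere. Lemma~\ref{lem:cone} now gives $\|u(x,\cdot)\|_{H^s}\les\Lambda\,w(x)\|V\|$. Multiplying by $w(x)|V(x)|$ and taking the $L^2_x$ norm proves \eqref{eq:goal}.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:quant}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\sigma\in(\frac12,1]$ with $V\in L^2_{2\sigma}$. By Lemma~\ref{lem:M} and Proposition~\ref{prop:key}, $Vm=V+\hat k$ with $k\in L^1(\R^3;\cH)$. The equation $m=1-G(Vm)$ becomes
\[
m=1-GV-\int e^{-iy\cdot\eta}\,Gk(y)\,dy .
\]
After a shift in $t$, formula \eqref{eq:yajima} reads
\[
e^{ix\cdot\eta}\,GF(x)=\int_{\Sph}\int_{x\cdot\omega}^\infty L_F(t,\omega)\,e_\eta(S_\omega x+2t\omega)\,dt\,d\omega .
\]
We apply this with $F=V$ and $F=k(y)$, and insert the result in \eqref{eq:stat}. Fubini's theorem applies, because by \eqref{eq:L}
\begin{equation}\label{eq:J}
J:=\|L_V\|_{L^1_{t,\omega}}+\int\|L_{k(y)}\|_{L^1_{t,\omega}}\,dy\les\|V\|+\|k\|_{L^1}.
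\end{equation}
For Schwartz functions $f$ we obtain
\begin{equation}\label{eq:explicit}
\begin{split}
W_+f(x)=f(x)-\int_{\Sph}\int_{x\cdot\omega}^\infty\Big[&L_V(t,\omega)f(S_\omega x+2t\omega)\\
&+\int_{\R^3}L_{k(y)}(t,\omega)f(S_\omega x+2t\omega-y)\,dy\Big]\,dt\,d\omega .
\end{split}
\end{equation}
By Minkowski's inequality, the right-hand side defines an operator of norm at most $1+J$ on every $L^p$. So \eqref{eq:explicit} holds almost everywhere for all $f\in L^2$, and the $L^p$ bounds follow for $W_+$ and, by duality, for $W_+^*$.

Formula \eqref{eq:explicit} is \eqref{eq:main} with
\begin{equation}\label{eq:g}
g(x,dy,\omega)=-\int_{x\cdot\omega}^\infty\Big[L_V(t,\omega)\,\delta_{-2t\omega}(dy)+L_{k(y+2t\omega)}(t,\omega)\,dy\Big]\,dt .
\end{equation}
This has the form \eqref{eq:form}, where
\[
q(\tau,y,\omega)=
\begin{cases}
-\frac12\one_{[\tau<t]}\,L_V(t,\omega),&y=-2t\omega,\\[2pt]
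-\int_\tau^\infty L_{k(y+2t\omega)}(t,\omega)\,dt,&y\notin\R\omega .
\end{cases}
\]
The supremum and the variation in $\tau$ each contribute at most $J$ to $\trip g\trip$. Hence $\trip g\trip\le2J$.

For the space $X$, let $f$ be a Schwartz function. Then \eqref{eq:explicit} expresses $W_+f-f$ as an integral of the functions
\[
f_{t,\omega,y}(x)=\one_{[x\cdot\omega<t]}\,f(S_\omega x+2t\omega-y)
\]
against a measure in $(t,\omega,y)$ of total variation $J$. Each of them has norm at most $A\|f\|_X$ in $X$.\footnote{The integral is a Bochner integral in $X\cap L^2$. As usual, convergence in a Banach space of measurable functions is understood to imply local convergence in measure. The Schwartz space then embeds continuously in $X$ by the closed graph theorem, so $X$ and $X\cap L^2$ are separable. The map $(t,\omega,y)\mapsto f_{t,\omega,y}$ is continuous into $L^2$. It is therefore Borel into $X\cap L^2$, because a continuous injection of Polish spaces maps Borel sets to Borel sets.}
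Since $2A\ge1$, this gives $\|W_+f\|_X\le A(2+J)\|f\|_X$, and the bound extends to $X$ by density. The statements about $W_-$ follow in the same way from the identity $W_-f=\overline{W_+\bar f}$, which conjugates the coefficients in \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We saw in Section~\ref{sec:spec} that $1\le M<\infty$. The bound \eqref{eq:quant} follows from $\trip g\trip\le2J$, \eqref{eq:J} and Proposition~\ref{prop:key}.

For \eqref{eq:stab} we use that Proposition~\ref{prop:key} allows complex potentials. We may assume that $\delta=M\|V-\tilde V\|\in(0,1)$. For complex $|z|<1$ put $V_z=V+z\delta^{-1}(\tilde V-V)$, so that $V_\delta=\tilde V$ and $\|V_z-V\|<1/M$. Since $\int|a|^{-2}\la a\ra^{-2}\,da=2\pi^2$, the proof of \eqref{eq:kato} shows that
\[
\|R(\lambda)(V_z-V)\|_{\infty\to\infty}\le\tfrac12\|V_z-V\|_{(1)}\le\frac1{2M}.
\]
A Neumann series gives $M(V_z)\le2M$. In particular, zero energy is regular for $\tilde V$. The same series shows that $\hat k_z(\eta)=V_z(m_z(\cdot,\eta)-1)\in\cH$ is holomorphic in $z$ and bounded uniformly in $(z,\eta)$. By Proposition~\ref{prop:key}, $\|k_z\|_{L^1}\les M^4K^{24}$.

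Let $\varphi$ be an $\cH$-valued Schwartz function with $\sup_y\|\varphi(y)\|_\cH\le1$. Then
\[
z\mapsto\int\la k_z(y),\varphi(y)\ra_\cH\,dy=(2\pi)^{-3}\int\la\hat k_z(\eta),\hat\varphi(\eta)\ra_\cH\,d\eta
\]
is holomorphic and $O(M^4K^{24})$ on the unit disc. Applying the Schwarz lemma and taking the supremum over $\varphi$, we obtain
\[
\|k_\delta-k_0\|_{L^1}\les\delta M^4K^{24}=M^5K^{24}\|V-\tilde V\| .
\]
The right-hand side of \eqref{eq:g} is linear in the pair $(V,k)$. So \eqref{eq:J}, applied to $(V-\tilde V,k_0-k_\delta)$, gives \eqref{eq:stab}.
\end{proof}

\end{document}
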